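\documentclass{article}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}[subsection]
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\qed}{\hspace*{2ex}\hfill$\Box$}

\title{A marking argument for the Fermi statistics\\
and other conditional product measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaudilli\`ere and Reygner proved that a Metropolis-like chain for $k$
particles on $m$ sites, reversible for a conditional product of ultra
log-concave measures, mixes in $km\ln(k/\epsilon)$ steps whatever the
disorder. We give a short proof of this theorem and of its extension to
weaker log-concavity, with the same constants. In place of a contracting
coupling of two configurations, we grow a single sub-configuration that does
not depend on the starting point. It gains particles at its most favourable
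site, exactly as a coupon collector gains coupons. Once it has $k$ particles,
it is the state of the chain. The construction also yields an exact sampler.
\end{abstract}

\section{From the Fermi statistics to a coupon collector}

\subsection{The measures and the dynamics}

Let $k$ and $m$ be positive integers. For each site $j\in\{1,\dots,m\}$, let
$\gamma_j=e^{\phi_j}$ be a measure on $\N$ whose support is an interval, with
least element $a_j$. For $\eta\in\N^m$ write $|\eta|:=\sum_j\eta_j$. We
consider the probability measure
\begin{equation}
  \nu(\eta):=\frac1Q\prod_{j=1}^m\gamma_j(\eta_j)
  \quad\mbox{on}\quad
  \cS:=\Big\{\eta\in\N^m:\ |\eta|=k,\ \prod_j\gamma_j(\eta_j)>0\Big\},
\end{equation}
where $\cS$ is assumed non-empty and $Q$ is a normalizing constant. The choice
$\gamma_j(x)=\binom{n_j}{x}e^{-\beta v_jx}$ gives the canonical Fermi
statistics with energy values $v_j$, degeneracies $n_j$ and inverse temperature
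$\beta$. In that example $a:=(a_1,\dots,a_m)$ is the empty configuration.

Fix $\delta\in(0,1]$, the main case being $\delta=1$. For $x$ in the support of
$\gamma_j$, set
\begin{equation}\label{psi}
  \psi_j(x):=\phi_j(x+1)-\phi_j(x)+\delta\ln(1+x).
\end{equation}
Extend $\psi_j$ by $+\infty$ to the left of the support and by $-\infty$ to its
right. With $e_1,\dots,e_m$ the unit vectors of $\N^m$, put
\begin{equation}
  \eta^{ij}:=\eta-e_i+e_j,\qquad
  A_{ij}(\eta):=\exp\big\{-[\psi_i(\eta_i-1)-\psi_j(\eta_j)]^+\big\}.
\end{equation}
This makes sense whenever $\prod_j\gamma_j(\eta_j)>0$, even if $|\eta|\ne k$,
because then $\psi_i(\eta_i-1)>-\infty$ and $\psi_j(\eta_j)<+\infty$. The chain
of Gaudilli\`ere and Reygner~\cite{GR} has transition probabilities
\begin{equation}\label{defp}
  p(\eta,\eta^{ij}):=\frac{\eta_i^\delta}{l_\delta}\,\frac1m\,A_{ij}(\eta),
  \qquad l_\delta:=k^\delta(k\wedge m)^{1-\delta},
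\end{equation}
for $\eta\in\cS$ and $i\neq j$. It stays at $\eta$ with the remaining
probability. When $\delta=1$, a uniformly chosen particle attempts a jump to a
uniformly chosen site. The quantities to be bounded are
\begin{equation}
  d(t):=\max_{\eta\in\cS}\|p^t(\eta,\cdot)-\nu\|_{\rm TV},\qquad
  t_\epsilon:=\inf\{t\in\N:\ d(t)\le\epsilon\},\quad 0<\epsilon<1.
\end{equation}

\subsection{The ultra log-concave case}

A measure $\gamma$ is {\em ultra log-concave} \cite{Li,Pe} when
$x\mapsto x!\,\gamma(x)$ is log-concave. For $\gamma_j$ this says that
$\psi_j$, with $\delta=1$, is non-increasing. Binomial and Poisson laws are
examples. Here is the main result of~\cite{GR}.

\begin{thm}[Gaudilli\`ere and Reygner]\label{thm1}
  Let the $\gamma_j$ be ultra log-concave and let $\delta=1$. Then $p$ is
  reversible with respect to $\nu$, and
  \begin{equation}
    d(t)\le k\Big(1-\frac1{km}\Big)^t,\qquad t\in\N.
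  \end{equation}
  In particular $d(t)\le\epsilon$ as soon as $t\ge km\ln(k/\epsilon)$.
\end{thm}
\noindent{\bf Proof:} given in Section~\ref{PT1}.

\smallskip\noindent
{\bf N.B.} {\em The last assertion is what is proved in~\cite{GR}, where it is
written $t_\epsilon\le km\ln(k/\epsilon)$. As time is an integer, it bounds
$t_\epsilon$ by this number rounded up. For completeness, the Appendix shows
that the rounding is necessary for $k=1$ and can be dropped for all $k\ge2$,
here and in Theorem~\ref{thm2}.}
\smallskip

The only earlier proof we know is the original one. It lifts the chain to
labelled particles, matches and colours the particles of two copies at each
step, and shows by a case analysis that their distance contracts. Related
dynamics have been treated by path coupling~\cite{BD}, which reduces such an
analysis to neighbouring configurations. Kijima and Matsui~\cite{KM} did so for
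a hit-and-run chain on conditional products of log-concave measures, and Heng,
Jacob and Ju~\cite{HJJ} for a swap chain on conditioned Bernoulli variables. For
zero-range processes, couplings with tagged particles are used
in~\cite{HS,CMS}.

The proof below needs no distance, no matching between two copies and no path
coupling lemma. It uses a {\em bounding chain}, a device due to Huber~\cite{Hu}
and to H\"aggstr\"om and Nelander~\cite{HN}. The nearest model for it is the
treatment of random transpositions in~\cite[Section~3]{Hu}, where the items
become known one at a time. What we add is a rule that makes one more particle
known under arbitrary disorder. Suppose we only know that the current state
contains some $\zeta$, and let $j^*$ maximize $\psi_j(\zeta_j)$. If a particle
outside $\zeta$ attempts a jump to $j^*$, then the next state contains
$\zeta+e_{j^*}$: {\em either there was already a spare particle at $j^*$, or the
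jump is certain to be accepted.}

\subsection{Weaker log-concavity}

The same rule proves the second theorem of~\cite{GR}, for which a separate and
longer coupling is built there. It is stated in~\cite{GR} for the largest
admissible~$\delta$.

\begin{thm}[Gaudilli\`ere and Reygner]\label{thm2}
  Let $\delta\in(0,1]$ be such that all the $\psi_j$ are non-increasing. Then
  $p$ is reversible with respect to $\nu$ and, for all $t\in\N$,
  \begin{equation}\label{alpha}
    d(t)\le k\Big(1-\frac1\alpha\Big)^t,\qquad
    \alpha:=\frac{(k\wedge m)^{1-\delta}}{\delta}\,km.
  \end{equation}
  In particular $d(t)\le\epsilon$ as soon as $t\ge\alpha\ln(k/\epsilon)$.
\end{thm}
\noindent{\bf Proof:} given in Section~\ref{PT2}.

\subsection{Remarks on the ingredients}

The reversibility computation is that of~\cite{GR}. Part~(i) of
Lemma~\ref{key} is the classical attractiveness of misanthrope
processes~\cite{CT}, and the same comparison of acceptance probabilities occurs
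in~\cite[Section~2.3]{GR}. Part~(ii) replaces the observation
of~\cite[Section~2.4]{GR} that, for two discrepancies, one of the two opposite
jumps is surely accepted. The gain is that the good target now depends on
$\zeta$ alone, so that it serves all starting points at once. A similar greedy
choice appears in~\cite[Section~1.4]{GR}, where it locates the modes of $\nu$.
Finally, Section~\ref{PT2} splits each jump rate into a background rate and an
increment, as is usual for zero-range processes (see~\cite[Section~2.1]{HS}).
None of these results is assumed below.

\section{Proof of Theorem 1}\label{PT1}

The first two subsections are valid for every $\delta$ such that the $\psi_j$
are non-increasing. Inequalities between configurations are meant site by site.

\subsection{Reversibility}

Let $\eta\in\cS$ and $i\ne j$. If $\eta^{ij}\notin\cS$, then
$\psi_i(\eta_i-1)=+\infty$ or $\psi_j(\eta_j)=-\infty$, and $A_{ij}(\eta)=0$.
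Otherwise (\ref{psi}) gives
\begin{equation}
  \frac{\nu(\eta^{ij})\,(\eta_j+1)^\delta}{\nu(\eta)\,\eta_i^\delta}
  =e^{\psi_j(\eta_j)-\psi_i(\eta_i-1)}
  =\frac{A_{ij}(\eta)}{A_{ji}(\eta^{ij})},
\end{equation}
which is detailed balance.

\subsection{One attempted jump}

For $u\in[0,1)$, let $T_{ij}^u(\zeta):=\zeta^{ij}$ if $u<A_{ij}(\zeta)$, and
$T_{ij}^u(\zeta):=\zeta$ otherwise. This is the identity map when $i=j$. Let
$j^*(\zeta)$ be the first site $j$ that maximizes $\psi_j(\zeta_j)$.

\begin{lmm}\label{key}
  Let $a\le\zeta\le\eta$ with $\eta\in\cS$, and let $T=T_{ij}^u$.
  \begin{itemize}
  \item[(i)] We have $a\le T(\zeta)\le T(\eta)$.
  \item[(ii)] If $\zeta_i<\eta_i$, then $\zeta\le T(\eta)$. If moreover
    $j=j^*(\zeta)$, then $\zeta+e_j\le T(\eta)$.
  \end{itemize}
\end{lmm}
\noindent{\bf Proof:}
(i) The first inequality holds because $A_{ij}(\zeta)=0$ when $\zeta_i=a_i$.
The second can fail only if $\eta$ alone jumps while $\zeta_i=\eta_i$, or if
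$\zeta$ alone jumps while $\zeta_j=\eta_j$. Since $\psi_i$ and $\psi_j$ are
non-increasing, $A_{ij}(\zeta)\ge A_{ij}(\eta)$ in the first case and
$A_{ij}(\zeta)\le A_{ij}(\eta)$ in the second. So neither case occurs.

(ii) We have $T(\eta)\ge\eta-e_i\ge\zeta$. Site $j$ loses nothing, so the last
claim is clear if $\eta_j>\zeta_j$. If $\eta_j=\zeta_j$, then $i\neq j$ and
\begin{equation}
  \psi_i(\eta_i-1)\le\psi_i(\zeta_i)\le\psi_j(\zeta_j)=\psi_j(\eta_j).
\end{equation}
Hence $A_{ij}(\eta)=1$, and site $j$ gains a particle.\qed

\subsection{Marking the particles}\label{marking}

Together with the chain $X$, we build a process $Y$ with $Y_0=a$ and
\begin{equation}\label{inv}
  a\le Y_t\le X_t,\qquad t\in\N.
\end{equation}
One may think of $Y_t$ as counting the marked particles on each site.

Given $(X_t,Y_t)=(\eta,\zeta)$, list the $k$ particles of $\eta$: first the
$|\zeta|$ marked ones, by increasing site, and then the others. Draw $V$, $J$
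and $U$ uniformly in $\{0,\dots,k-1\}$, $\{1,\dots,m\}$ and $[0,1)$,
independently of each other and of the past. Let $I$ be the site of the
$(V+1)$-th particle of the list, and set
\begin{equation}\label{step}
  X_{t+1}:=T_{IJ}^U(\eta),\qquad
  Y_{t+1}:=
  \begin{cases}
    T_{IJ}^U(\zeta) & \mbox{if } V<|\zeta|,\\
    \zeta+e_J & \mbox{if } V\ge|\zeta| \mbox{ and } J=j^*(\zeta),\\
    \zeta & \mbox{otherwise.}
  \end{cases}
\end{equation}
Given the past, $I=i$ with probability $\eta_i/k$, so $X$ is a Markov chain with
matrix $p$. If $V\ge|\zeta|$ then $\zeta_I<\eta_I$, so Lemma~\ref{key} shows
that (\ref{inv}) is preserved. Finally, $Y_{t+1}$ involves $I$ only when
$V<|\zeta|$, and then $I$ is a function of $\zeta$ and $V$. Therefore {\em $Y$
is a function of the draws alone, and does not depend on $X_0$.}

\subsection{Estimating the marking time}\label{time}

Use the same draws for a chain started at any $\eta\in\cS$ and for a chain
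started from $\nu$. Let $N_t:=k-|Y_t|$. By (\ref{inv}), both chains equal $Y_t$
when $N_t=0$. By (\ref{step}), given the past, $N_t$ decreases by one with
probability $N_t/(km)$ and is otherwise unchanged. Hence
\begin{equation}\label{end}
  d(t)\le P(N_t>0)\le E(N_t)=(k-|a|)\Big(1-\frac1{km}\Big)^t,
\end{equation}
and Theorem~\ref{thm1} is proved.\qed

\medskip\noindent
{\bf Remark:} Wilson's read-once protocol~\cite{Wi} turns $Y$ into an exact
sampler. Run $X$ in blocks of $L:=\lceil km\ln(2k)\rceil$ steps, restarting $Y$
from $a$ in each block. Call a block successful if it ends with $|Y|=k$. This
has a probability $s\ge1/2$ that does not depend on the state of $X$. Return
the state of $X$ at the beginning of the second successful block. To see that it
has law $\nu$, let $\pi$ be the law of $Y_L$ given success and $R$ the
transition matrix of a block given failure. Stationarity reads
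$\nu=s\pi+(1-s)\nu R$. Thus $\nu=\sum_{n\ge0}s(1-s)^n\pi R^n$, which is the law
of the output. The expected number of steps is $2L/s\le4L$. A different exact
sampler for such measures is given in~\cite{KM}.

\section{Proof of Theorem 2}\label{PT2}

We only have to replace the list of particles by a list of intervals. Put
$w(\zeta):=\sum_i\zeta_i^\delta$ and $c:=\delta k^{\delta-1}$. For
$a\le\zeta\le\eta$ with $\eta\in\cS$,
\begin{equation}\label{room}
  w(\zeta)+c\,(k-|\zeta|)\le w(\eta)\le l_\delta.
\end{equation}
The first inequality holds because $z\mapsto z^\delta$ has slope at least $c$ on
$[0,k]$. The second is H\"older's inequality, as $\eta$ has at most $k\wedge m$
occupied sites.

Cut $[0,w(\eta))$ into consecutive half-open intervals of lengths
\[
  \zeta_1^\delta,\ \dots,\ \zeta_m^\delta,\quad
  \eta_1^\delta-\zeta_1^\delta,\ \dots,\ \eta_m^\delta-\zeta_m^\delta,
\]
labelled $1,\dots,m,1,\dots,m$. Draw $J$ and $U$ as before, and $V$ uniformly in
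$[0,l_\delta)$. If $V<w(\eta)$, let $I$ be the label of the interval containing
$V$ and set $X_{t+1}:=T_{IJ}^U(\eta)$. Otherwise set $X_{t+1}:=\eta$. Label $i$
has total length $\eta_i^\delta$, so $X$ has the transition
matrix~(\ref{defp}). Now set
\begin{equation}
  Y_{t+1}:=
  \begin{cases}
    T_{IJ}^U(\zeta) & \mbox{if } V<w(\zeta),\\
    \zeta+e_J & \mbox{if } 0\le V-w(\zeta)<c\,(k-|\zeta|)
                \mbox{ and } J=j^*(\zeta),\\
    \zeta & \mbox{otherwise.}
  \end{cases}
\end{equation}
Once more this rule does not involve $\eta$. We have $\zeta_I<\eta_I$ whenever
$w(\zeta)\le V<w(\eta)$, and by (\ref{room}) this range contains the one in the
second line. Lemma~\ref{key} therefore gives (\ref{inv}). The number $N_t$ now
decreases by one with probability $cN_t/(l_\delta m)=N_t/\alpha$, so
(\ref{end}) holds with $\alpha$ in place of $km$.\qed

\appendix
\section{Appendix on rounding}

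Both theorems give $t_\epsilon\le\lceil\alpha\ln(k/\epsilon)\rceil$, with
$\alpha=km$ when $\delta=1$. This is also what the argument of~\cite{GR} gives.
The present appendix is only about the integer part.

For $k=1$ it cannot be removed. With $m=2$, $\delta=1$, $\nu(e_1)=0.9$,
$\nu(e_2)=0.1$ and $\epsilon=0.8$, we have $d(0)=0.9$, and so
$t_\epsilon\ge1>2\ln(1/\epsilon)$.

For $k\ge2$ we show that
\begin{equation}\label{plusone}
  d(t)\le ke^{-(t+1)/\alpha},\qquad t\in\N.
\end{equation}
Taking $t=\lfloor\alpha\ln(k/\epsilon)\rfloor$ then gives
$t_\epsilon\le\alpha\ln(k/\epsilon)$. The case $m=1$ is trivial, so we may
assume that $x:=1/\alpha\le1/4$.

The variable $N_t$ has the law of the number of coupons still missing after $t$
draws, out of $N_0\le k$ coupons that each have probability $x$ per draw. It is
enough to treat $N_0=k$. Arrange the coupons in a cycle. If one is missing, then
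at least two of the $k$ consecutive pairs are incomplete, so
\begin{equation}
  d(t)\le P(N_t>0)\le\frac k2\big(2(1-x)^t-(1-2x)^t\big).
\end{equation}
With $\theta:=0.34\,x$, the arithmetic-geometric mean inequality with weights
$\theta$ and $1-\theta$ gives
\[
  (1-2x)^t+2e^{-(t+1)x}
  \ge\Big(\frac{(1-2x)^t}{\theta}\Big)^{\theta}
     \Big(\frac{2e^{-(t+1)x}}{1-\theta}\Big)^{1-\theta}
  =2(1-x)^te^{tF+G},
\]
where
\begin{align*}
  F&:=\theta\ln(1-2x)-(1-\theta)x-\ln(1-x),\\
  G&:=-\theta\ln(2\theta)-(1-\theta)\big(x+\ln(1-\theta)\big).
\end{align*}
So (\ref{plusone}) follows if $F,G\ge0$. Both $F/x^2$ and $G/\theta$ are
decreasing for $0<x\le1/4$. Indeed, for $n\ge1$ the coefficient of $x^n$ in the
former is $\frac1{n+2}-0.34\,\frac{2^{n+1}}{n+1}<0$, and the derivative of the
latter in $\theta$ is
$\frac1{0.34}+\frac{\ln(1-\theta)}{\theta^2}\le\frac1{0.34}-\frac1\theta<0$.
It remains to look at $x=1/4$, where
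\begin{align*}
  F&=\ln(4/3)-0.085\ln2-0.22875>10^{-5},\\
  G&=-0.085\ln0.17-0.915\,(0.25+\ln0.915)>0.003.
\end{align*}
This proves (\ref{plusone}).\qed

\end{document}
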